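\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tmin}{\tau_{\min}}

\begin{document}

\title{An exact criterion for topology-independent amplitude death\\ in oscillator networks with variable-delay coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a time-varying coupling delay can stabilize the steady state of identical oscillators uniformly over all network topologies. Let $J$ be the Jacobian of a node and $H$ the coupling matrix. For undirected networks a suitable delay exists if and only if $J-H$ is stable and $J-cH$ is nonsingular for $0\le c\le2$. For directed networks the interval is replaced by a disk. The condition is necessary for every bounded delay function, and one family of skewed periodic modulations shows that it is sufficient. We deduce a converse of the odd-number limitation. For Stuart-Landau oscillators we obtain the full set of admissible coupling parameters and the sharp exponential growth law of the mean delay that a fast modulation needs when the oscillation frequency tends to zero. In this limit every symmetric waveform fails.
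\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators can stop one another and settle on a steady state that is unstable for each of them alone. This effect, amplitude death, offers a way to remove unwanted oscillations from lasers, electronic circuits and other systems whose internal parameters cannot be adjusted \cite{SAX12,ZOU21}. Identical oscillators can be quenched by a delay in the coupling \cite{RAM98}. The range of successful parameters grows if the delay is distributed over an interval \cite{ATA03,KYR11} or varied in time \cite{KON10}, and a rapidly varied delay acts as a distributed one \cite{MIC05}.

Gjurchinovski, Zakharova, and Sch\"oll \cite{GJU14} extended the master stability approach \cite{PEC98} to networks with variable-delay coupling. They showed that fast sawtooth, sine and square modulations enlarge the death region of Stuart-Landau rings. They also found two obstructions in the high-frequency limit. The Jacobian of a node must not have an odd number of positive real eigenvalues, as was known for constant delays \cite{KON05}, and the coupling in their ring must exceed the growth rate of the instability. Other work has mapped the stability islands for constant delay \cite{HUD16}, treated directed graphs \cite{SUG22}, and developed design rules that do not require knowledge of the topology, both for constant \cite{LE13,SUG14} and for time-varying delays \cite{SUG15}. In these studies the form of the delay is chosen first and its parameters are then tuned. To our knowledge, it has not been determined which oscillators and couplings can be quenched by \emph{some} delay function.

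In this paper we answer that question for topology-independent amplitude death, for arbitrary node dynamics and coupling matrices. The answer is an algebraic condition that does not involve the delay. When it fails, no bounded delay function works, whether fast, slow or aperiodic. When it holds, one periodic modulation works for all networks at once.

The construction uses a delay distribution whose Laplace transform decays with almost no phase lag. The benefit of such a response is familiar from Bode's loop shaping \cite{BOD45} and from fractional-order systems \cite{MAT96}. Omi and Shinomoto \cite{OMI08} found that gamma-distributed delays with shape parameter at most one never destabilize a scalar neural model, and asked how general this effect is. Conditions on a static gain also govern low-gain integral control \cite{MOR85}, and the use of conformal maps to bound robustness against an uncertain gain goes back to Tannenbaum \cite{TAN80}. Here the only freedom is a bounded delay, so the filter must be a probability distribution with compact support.

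Section II states and proves the criterion and derives the converse of the odd-number limitation. Section III applies it to Stuart-Landau oscillators, gives an explicit modulation, and shows that its length is optimal to leading exponential order. Section IV contains the conclusions. Three technical proofs are given in the Appendixes.

\section{Linear stability analysis}

\subsection{Master stability equation and the criterion}

Consider $N$ identical oscillators $\mathbf x_j\in\mathbb R^d$ governed by
\begin{equation}
\dot{\mathbf x}_j=\mathbf f(\mathbf x_j)+\sum_{n=1}^N w_{jn}H\left[\mathbf x_n(t-\tau(t))-\mathbf x_j(t)\right].
\label{model}
\end{equation}
Here $H$ is a real $d\times d$ matrix, and $W=(w_{jn})$ has nonnegative entries, zero diagonal and unit row sums. The model of Ref.~\cite{GJU14} without self-feedback, with adjacency matrix $A$, node degree $\mu$ and coupling $\sigma_1\widehat{\mathbf H}_1$, is the case $W=A/\mu$, $H=\sigma_1\mu\widehat{\mathbf H}_1$. Self-feedback is added in Sec.~III\,C. By a \emph{delay function} we mean any Borel measurable map $\tau:[0,\infty)\to[0,h]$ with $h<\infty$.

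Let $\mathbf f$ be continuously differentiable with $\mathbf f(\mathbf x^*)=0$, and put
\begin{equation}
J=D\mathbf f(\mathbf x^*),\qquad M=J-H .
\end{equation}
A small deviation $\mathbf Y=(\mathbf y_1,\dots,\mathbf y_N)$ from the homogeneous steady state satisfies
\begin{equation}
\dot{\mathbf Y}=(I\otimes M)\mathbf Y+(W\otimes H)\mathbf Y(t-\tau(t)).
\label{lin}
\end{equation}
As usual, amplitude death means exponential stability of Eq.~(\ref{lin}). If $W\mathbf u=\kappa\mathbf u$, then $\mathbf u\otimes\mathbf y(t)$ is a solution whenever $\mathbf y$ solves the master stability equation
\begin{equation}
\dot{\mathbf y}=M\mathbf y+\kappa H\mathbf y(t-\tau(t)).
\label{mse}
\end{equation}

We treat two classes of networks, each containing networks of all sizes.

The \emph{undirected class} consists of the matrices $W=D^{-1}A$, where $A$ is symmetric and $D$ is the diagonal matrix of its row sums $\mu_j>0$. The eigenvalues lie in $S=[-1,1]$. We use the norm $\|\mathbf Y\|^2=\sum_j\mu_j|\mathbf y_j|^2$, for which $W$ is self-adjoint.

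The \emph{directed class} consists of all $W$, diagonalizable or not. The eigenvalues lie in the disk $S=\{|\kappa|\le1\}$. We use the norm $\|\mathbf Y\|=\max_j|\mathbf y_j|$.

A delay function induces amplitude death \emph{uniformly} on a family of networks if there are $C,\eta>0$ such that
\begin{equation}
\|\mathbf Y(t)\|\le Ce^{-\eta t}\max_{-h\le\theta\le0}\|\mathbf Y(\theta)\|,\qquad t\ge0,
\label{unif}
\end{equation}
for every network of the family and every continuous initial history. A matrix is called stable if all its eigenvalues have negative real parts.

\begin{theorem}\label{main}
Take either class, with its set $S$, and any $\tmin\ge0$. The following statements are equivalent.

(a) Some delay function induces amplitude death uniformly on the unweighted nearest-neighbor rings (bidirectional rings for the undirected class, unidirectional rings for the directed class).

(b) The matrix $M=J-H$ is stable, and
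\begin{equation}
\det(M+\kappa H)\ne0\quad\text{for all }\kappa\in S.
\label{crit}
\end{equation}

(c) A continuous periodic delay $\tau(t)\ge\tmin$, of the form (\ref{wave}) below, induces amplitude death uniformly on the whole class.
\end{theorem}

The parameter $\tmin$ represents an unavoidable propagation time, which therefore has no effect on the criterion. Condition (\ref{crit}) can be checked with one eigenvalue computation. For undirected networks it says that
\begin{equation}
G=(H-J)^{-1}H
\end{equation}
has no \emph{real} eigenvalue of modulus $\ge1$. For directed networks it says that $G$ has no eigenvalue of modulus $\ge1$.

Clearly (c) implies (a). To see that (a) implies (b), note that the bidirectional rings have eigenvalues $\cos(2\pi l/N)$, which are dense in $[-1,1]$. The unidirectional rings have eigenvalues $e^{2\pi il/N}$, which are dense in the unit circle. Applying Eq.~(\ref{unif}) to the real and imaginary parts of $\mathbf u\otimes\mathbf y$ gives
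\begin{equation}
|\mathbf y(t)|\le2Ce^{-\eta t}\max_{-h\le\theta\le0}|\mathbf y(\theta)|
\label{modebound}
\end{equation}
for all these values of $\kappa$. For a fixed history and a fixed $t$, Picard iteration shows that $\mathbf y(t)$ is an entire function of $\kappa$. Hence Eq.~(\ref{modebound}) extends to all of $S$, by continuity and, for the disk, by the maximum principle. At $\kappa=0$ it shows that $M$ is stable. If $(M+\kappa H)\mathbf v=0$ for some $\kappa\in S$ and $\mathbf v\ne0$, then the constant $\mathbf y\equiv\mathbf v$ solves Eq.~(\ref{mse}) whatever the delay, which contradicts Eq.~(\ref{modebound}). This proves (b).

In the undirected class, the necessity of (b) does not depend on asking for uniformity. A ring of four nodes with alternating weights $p$ and $1-p$ has eigenvalues $\pm1$ and $\pm(2p-1)$. So if (b) fails, there is a four-node network on which \emph{no} delay function induces amplitude death.

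\subsection{High-frequency modulation with a skewed waveform}

It remains to prove that (b) implies (c). For $0<\alpha<1$ consider the beta density
\begin{equation}
\rho_\alpha(x)=\alpha(\alpha+1)x^{\alpha-1}(1-x),\qquad0<x<1,
\end{equation}
with distribution function $F_\alpha(x)=(\alpha+1)x^\alpha-\alpha x^{\alpha+1}$ and Laplace transform $\chi_\alpha(s)=\int_0^1\rho_\alpha(x)e^{-sx}dx$. Let $\Phi_\alpha$ be the continuous function of period one with $\Phi_\alpha(v)=F_\alpha^{-1}(|2v-1|)$ for $0\le v\le1$. Its values are distributed with density $\rho_\alpha$. We choose
\begin{equation}
\tau(t)=\tmin+T\,\Phi_\alpha(t/P).
\label{wave}
\end{equation}
For small $\alpha$ this delay stays in the lower part of its range most of the time and makes one brief excursion to $\tmin+T$ in each period $P$. Its distribution has the Laplace transform
\begin{equation}
\hat\rho(\Lambda)=e^{-\Lambda\tmin}\chi_\alpha(\Lambda T).
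\label{rhohat}
\end{equation}
The property that matters is the following, proved in Appendix A.

\begin{lemma}\label{kernel}
For $\re s\ge0$, the value $\chi_\alpha(s)$ lies in the closed sector $|\arg z|\le\alpha\pi/2$, and
\begin{equation}
|\chi_\alpha(s)|\le\min\{1,\,(e^3/|s|)^\alpha\}.
\end{equation}
\end{lemma}

Thus, for small $\alpha$ and large $T$, the factor $\hat\rho$ falls from one to nearly zero while staying close to the real axis. It does so at frequencies so low that the nodes respond statically. This is why a static condition suffices.

\begin{lemma}\label{roots}
Let $\mathcal K$ be a compact set of pairs $(M,B)$ of complex square matrices of a common size. Suppose that for every pair $M$ is stable and $M+rB$ is nonsingular for $0\le r\le1$. Then for every $\tmin\ge0$ there are $\alpha$ and $T$ such that the function (\ref{rhohat}) satisfies
\begin{equation}
\det[\Lambda I-M-\hat\rho(\Lambda)B]\ne0
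\label{char}
\end{equation}
for all $\re\Lambda\ge0$ and all $(M,B)\in\mathcal K$.
\end{lemma}

\begin{proof}
By compactness there is $\delta\in(0,1)$ such that $\Lambda I-M-rB$ is nonsingular on $\mathcal K$ whenever $|\Lambda|\le\delta$ and the complex number $r$ is within distance $\delta$ of $[0,1]$. Since every $M$ is stable, there is also $g>0$ with $\|(\Lambda I-M)^{-1}B\|\le g$ on $\mathcal K$ for $\re\Lambda\ge0$. Put $\alpha=\delta/\pi$ and $\delta_1=\delta/(1+2\tmin)$, and let $\re\Lambda\ge0$.

If $|\Lambda|\le\delta_1$, Lemma~\ref{kernel} gives
\[
\bigl|\hat\rho(\Lambda)-|\chi_\alpha(\Lambda T)|\bigr|\le|\Lambda|\tmin+\alpha\pi/2\le\delta .
\]
As $|\chi_\alpha|\in[0,1]$, Eq.~(\ref{char}) holds for every $T$. If $|\Lambda|\ge\delta_1$, then $|\hat\rho(\Lambda)|\le[e^3/(\delta_1T)]^\alpha$, which is less than $1/g$ for large $T$. Then $I-\hat\rho(\Lambda)(\Lambda I-M)^{-1}B$ is invertible, and Eq.~(\ref{char}) holds again.
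\end{proof}

The passage from a distributed delay to a modulation of finite frequency is due to Michiels, Van Assche, and Niculescu \cite{MIC05}. We need a version with uniform constants, which is proved in Appendix B.

\begin{lemma}\label{avg}
Let $\phi:\mathbb R\to[0,h]$ be a Borel function of period one whose values have distribution $\rho$. Suppose that Eq.~(\ref{char}) holds for $\re\Lambda\ge0$ on a compact set $\mathcal K$, with $\hat\rho$ the Laplace transform of $\rho$. Then there are $P_0,C,\eta>0$ such that every solution of
\begin{equation}
\dot{\mathbf y}=M\mathbf y+B\mathbf y\bigl(t-\phi(t/P)\bigr),
\label{fast}
\end{equation}
with $(M,B)\in\mathcal K$ and $0<P\le P_0$, started at any time $t_0$ from a bounded Borel history, satisfies
\[
|\mathbf y(t)|\le Ce^{-\eta(t-t_0)}\sup_{[t_0-h,t_0]}|\mathbf y|,\qquad t\ge t_0 .
\]
\end{lemma}

We now complete the proof of Theorem~\ref{main}. Assume (b). For the undirected class put $S'=S$. For the directed class, Eq.~(\ref{crit}) persists on a slightly larger disk $S'=\{|\kappa|\le R\}$ with $R>1$. In both cases $rS'\subset S'$ for $0\le r\le1$, so Lemmas~\ref{roots} and \ref{avg} apply to $\mathcal K=\{(M,\kappa H):\kappa\in S'\}$. They provide $\alpha$, $T$ and $P$.

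Let $X_\kappa(t,t')$ be the matrix solution of Eq.~(\ref{mse}) that vanishes for $t<t'$ and equals $I$ at $t=t'$. By Lemma~\ref{avg},
\begin{equation}
\|X_\kappa(t,t')\|\le Ce^{-\eta(t-t')},\qquad\kappa\in S'.
\label{Xk}
\end{equation}
Picard iteration gives an everywhere convergent series $X_\kappa=\sum_{n\ge0}\kappa^nX^{(n)}$. The same iteration shows that the corresponding solution of Eq.~(\ref{lin}) is
\begin{equation}
\mathcal X=\sum_{n\ge0}W^n\otimes X^{(n)} .
\end{equation}
In the undirected class $W$ is self-adjoint, so $\|\mathcal X\|$ is the maximum of $\|X_\kappa\|$ over the eigenvalues of $W$. In the directed class, Cauchy's estimate and Eq.~(\ref{Xk}) give $\|X^{(n)}\|\le CR^{-n}e^{-\eta(t-t')}$. Moreover $\|W^n\otimes X^{(n)}\|\le\|X^{(n)}\|$, because $W^n$ is nonnegative with unit row sums. In both classes, therefore, $\|\mathcal X(t,t')\|\le C'e^{-\eta(t-t')}$ with $C'$ independent of the network. Finally, variation of constants gives
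\[
\mathbf Y(t)=\mathcal X(t,0)\mathbf Y(0)+\int\mathcal X(t,v)(W\otimes H)\mathbf Y(v-\tau(v))\,dv,
\]
where the integral runs over those $v\in[0,t]$ with $v<\tau(v)$. This set lies in $[0,h]$, and the integrand involves only the initial history. Since $\|W\otimes H\|\le\|H\|$, Eq.~(\ref{unif}) follows. This proves (c). \hfill$\square$

\subsection{The odd-number property}

A nonsingular real matrix $J$ has an odd number of positive real eigenvalues exactly when $\det(-J)<0$. Reference \cite{GJU14} showed that this prevents amplitude death in the distributed-delay limit. For a single system with delayed difference feedback and a freely chosen gain, a converse is known \cite{KOK01}. In a network one coupling matrix must serve all the modes together. The next result shows that this can be arranged.

\begin{theorem}\label{odd}
(i) If $\det(-J)\le0$, then statement (b) of Theorem~\ref{main} fails for every $H$, in both classes.

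(ii) If $\det(-J)>0$, then some real $H$ satisfies (b) for the undirected class. Some real $H$ satisfies (b) for the directed class unless $J=aI$ with $a>0$, in which case none does.

(iii) If $\det(-J)>0$ and the pair $(J,\mathbf b)$ is controllable, then (b) holds for both classes with a coupling of rank one, $H=\mathbf b\mathbf k^T$.
\end{theorem}

\begin{proof}
(i) Under (b), the real function $\det(-M-\kappa H)$ is positive at $\kappa=0$ and has no zero on $[0,1]$. Its value at $\kappa=1$ is $\det(-J)$.

(ii) Put $p=[\det(-J)]^{1/d}>0$, and suppose first that $J$ is not a multiple of $I$. We use Sourour's theorem \cite{SOU86}: if $J$ is an invertible nonscalar $d\times d$ matrix over a field, and $\beta_i,\gamma_i$ are elements of the field with $\prod_{i=1}^d\beta_i\gamma_i=\det J$, then $J$ is the product of a matrix with eigenvalues $\beta_i$ and a matrix with eigenvalues $\gamma_i$, both over that field. Since $(-p)^d=\det J$, we can write $J=MU$ with real factors, where all eigenvalues of $M$ equal $-p$ and all eigenvalues of $U$ equal one. Take $H=J-M$. Then $M$ is stable, and
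\[
M+\kappa H=M\,[I+\kappa(U-I)]
\]
is nonsingular for every complex $\kappa$, because $U-I$ is nilpotent.

If $J=aI$ with $a<0$, take $H=0$. If $a>0$, then $d$ is even. The matrix $M+\kappa H=(1-\kappa)M+\kappa aI$, with $M$ stable, is singular exactly when
\begin{equation}
\kappa=q/(q-a)
\label{mob}
\end{equation}
for an eigenvalue $q$ of $M$. Choosing a real $M$ with eigenvalues $-1\pm i$ makes these values nonreal, which settles the undirected class. On the other hand, $\re q<0$ always gives $|\kappa|<1$, so (b) cannot hold on the disk.

(iii) By pole assignment \cite{WON67}, there is a real $\mathbf k$ such that all eigenvalues of $M=J-\mathbf b\mathbf k^T$ equal $-p$. Since $H$ has rank at most one, $\det(M+\kappa H)$ is affine in $\kappa$. It equals $\det J$ at both $\kappa=0$ and $\kappa=1$, so it is a nonzero constant.
\end{proof}

Part (i) extends the odd-number limitation, in its topology-independent form, to all delay functions. Part (iii) covers a generic $J$ with $\det(-J)>0$, and needs only one scalar signal per link.

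The exception in (ii) disappears when the network is given. The map (\ref{mob}) takes the left half-plane onto the disk $|\kappa-\frac12|<\frac12$. We can therefore choose $M$ so that the values (\ref{mob}) avoid the finitely many segments joining $0$ to the eigenvalues of $W$. Lemmas~\ref{roots} and \ref{avg} then apply to the single pair $(I\otimes M,W\otimes H)$. Hence, \emph{on every network, the condition $\det(-J)>0$ is sufficient for amplitude death with a suitable coupling matrix and a fast modulation}. In the distributed-delay limit it is also necessary \cite{GJU14}, so no further restriction on the node dynamics exists.

The criterion is especially simple for two common couplings. If $H=KI$ with $K>0$, the undirected criterion says that $K$ exceeds the real parts of all eigenvalues of $J$ and that none of these eigenvalues is real and nonnegative. The second requirement is the counterpart of the any-number limitation of Pyragas control \cite{WOL21}. If $H$ has rank one, the determinant in Eq.~(\ref{crit}) is affine in $\kappa$, and the criteria for the two classes coincide: $J-H$ is stable and $0<\det J/\det(J-H)<2$.

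\section{The Stuart-Landau model}

\subsection{Case I: No self-feedback}

We now take
\begin{align}
\dot z_j={}&\left[\lambda+i\omega\mp(1+i\gamma)|z_j|^2\right]z_j\nonumber\\
&+Ke^{i\beta}\sum_nw_{jn}\left[z_n(t-\tau(t))-z_j(t)\right],
\end{align}
with $\lambda>0$ and $K>0$. In the notation of Ref.~\cite{GJU14}, $K=\sigma_1\mu$ and $\beta=\beta_1$. The real $2\times2$ matrices $J$ and $H$ are simultaneously diagonalizable, with eigenvalues $\lambda\pm i\omega$ and $Ke^{\pm i\beta}$. Thus $M$ is stable if and only if $K\cos\beta>\lambda$. In that case the equation $\lambda+i\omega=(1-\kappa)Ke^{i\beta}$ has a solution in $[-1,1]$ exactly when $\omega\cos\beta=\lambda\sin\beta$. It has a solution in the unit disk exactly when $|Ke^{i\beta}-\lambda-i\omega|\le K$.

By Theorem~\ref{main}, uniform amplitude death on undirected networks is possible if and only if
\begin{equation}
K\cos\beta>\lambda,\qquad\omega\cos\beta\ne\lambda\sin\beta .
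\label{slu}
\end{equation}
On directed networks it is possible if and only if
\begin{equation}
K\cos\beta>\lambda,\qquad2K(\lambda\cos\beta+\omega\sin\beta)<\lambda^2+\omega^2 .
\label{sld}
\end{equation}

The first inequality is the necessary condition of Ref.~\cite{GJU14}. Equation (\ref{slu}) shows that it is also sufficient, except at one coupling phase. For $\beta=0$ and $\omega\ne0$, \emph{every} $K>\lambda$ is admissible on undirected networks. By comparison, the stability boundary found in Ref.~\cite{KYR11} for two oscillators with an exponential kernel confines amplitude death to $\lambda<K<\lambda+\omega^2/\lambda$. On directed networks with $\beta=0$ the exact window is $\lambda<K<(\lambda^2+\omega^2)/(2\lambda)$, which is nonempty only for $|\omega|>\lambda$.

The modulation can be given explicitly. Let $\beta=0$, $\omega>0$ and $m=K-\lambda>0$. For real $\kappa$ the characteristic equation is, up to complex conjugation,
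\begin{equation}
\Lambda+m-i\omega=K\kappa\,\hat\rho(\Lambda).
\label{slchar}
\end{equation}
Choose $\delta\in(0,\omega)$ so small that $\varphi>\delta\tmin$, where $\varphi=\arctan[(\omega-\delta)/(m+\delta)]$, and take
\begin{equation}
\alpha=\frac2\pi(\varphi-\delta\tmin),\qquad T>\frac{e^3}{\delta}\left(\frac Km\right)^{1/\alpha}.
\label{design}
\end{equation}
Let $\re\Lambda\ge0$ and $\kappa\in[-1,1]$. If $|\Lambda|\le\delta$, the left side of Eq.~(\ref{slchar}) is nonzero with argument in $(-\pi/2,-\varphi)$. By Lemma~\ref{kernel}, the right side is zero or within the angle $\varphi$ of the real axis. If $|\Lambda|\ge\delta$, the left side has modulus at least $m$, and the right side has modulus less than $m$. So Eq.~(\ref{slchar}) has no root with $\re\Lambda\ge0$. By Sec.~II\,B, the modulation (\ref{wave}) with these parameters quenches all undirected networks once $P$ is small enough.

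\subsection{Length of the required delay}

For fixed $K$, the amplitude $T$ in Eq.~(\ref{design}) grows exponentially as $\omega\to0$. We show that no fast modulation can avoid this. Call a probability distribution $\rho$ on $[0,\infty)$ \emph{admissible} if Eq.~(\ref{slchar}) has no root with $\re\Lambda\ge0$ for any $\kappa\in[-1,1]$.

\begin{theorem}\label{cost}
Fix $K>\lambda>0$ and $\beta=0$, and put $m=K-\lambda$.

(i) The infimum $\tau_*$ of the means of admissible distributions satisfies, as $\omega\to0^+$,
\begin{equation}
\ln(m\tau_*)=\frac{\pi m}{2\omega}\ln\frac Km+O\!\left(\ln\frac m\omega\right).
\label{law}
\end{equation}
The same law holds for the infimum of the maximal delay.

(ii) For each $c\ge1$ there is $\omega_c>0$ such that, for $0<\omega<\omega_c$, no admissible distribution is supported in $[0,c\tau_0]$, where $\tau_0<\infty$ is its mean.
\end{theorem}

For the upper bound in (i), take $\tmin=0$ and $\delta=\omega^2/m$ in Eq.~(\ref{design}). Then $1/\alpha=\pi m/(2\omega)+O(1)$, so a maximal delay $T$ of the size (\ref{law}) suffices. The lower bound on the mean and part (ii) are proved in Appendix C. That proof uses only the absence of roots with $\re\Lambda>0$ for $0<\kappa\le1$. Such roots persist under small changes of $\kappa$, so both conclusions apply to any distribution that stabilizes all bidirectional rings.

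A distribution on $[0,\infty)$ that is symmetric about its mean is supported in $[0,2\tau_0]$. Part (ii) therefore excludes the constant delay and the fast sawtooth, sine and square modulations of Ref.~\cite{GJU14}, for all mean delays and amplitudes. For slow oscillators a skewed waveform is necessary, and the waveform (\ref{wave}) attains the optimal exponent.

\subsection{Case II: Self-feedback}

Lemmas~\ref{roots} and \ref{avg} do not require a modal decomposition. They therefore also give sufficient conditions when the degrees are unequal and self-feedback acts on some of the nodes. Let $A$ be a symmetric adjacency matrix with degrees $\mu_j$, and let $\omega\ne0$. Consider the linearized network
\begin{align}
\dot z_j={}&(\lambda+i\omega)z_j+\sigma_1\sum_na_{jn}\left[z_n(t-\tau_1(t))-z_j(t)\right]\nonumber\\
&+\sigma_{2,j}\left[z_j(t-\tau(t))-z_j(t)\right],
\end{align}
with $\sigma_1>0$ and $\Sigma=\mathrm{diag}(\sigma_{2,j})\ge0$. If $\tau_1=\tau$, it has the form (\ref{fast}) with
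\[
M=(\lambda+i\omega)I-\sigma_1D-\Sigma,\qquad B=\sigma_1A+\Sigma .
\]
If $\tau_1=0$, it has that form with
\[
M=(\lambda+i\omega)I-\sigma_1(D-A)-\Sigma,\qquad B=\Sigma .
\]
In both cases $M+rB$ is $i\omega I$ plus a real symmetric matrix, and hence nonsingular. So a modulation (\ref{wave}) induces amplitude death whenever $M$ is stable. For $\tau_1=\tau$ this means $\sigma_1\mu_j+\sigma_{2,j}>\lambda$ at every node. For $\tau_1=0$ it means that the smallest eigenvalue of $\sigma_1(D-A)+\Sigma$ exceeds $\lambda$.

As an example, take a nearest-neighbor ring with $\tau_1=0$ and self-feedback at node 1 only. As $\sigma_{2,1}\to\infty$, this smallest eigenvalue tends to that of the ring with node 1 clamped, which is $4\sigma_1\sin^2[\pi/(2N)]$. Amplitude death is thus achievable if $\lambda$ is below this value. It is impossible if $\lambda\ge4\sigma_1\sin^2(\pi/N)$, because the mode $z_j\propto\sin[2\pi(j-1)/N]$ vanishes at node 1 and does not decay. For large $\sigma_1/\lambda$, the largest ring that one node can quench therefore has between about $\pi\sqrt{\sigma_1/\lambda}$ and $2\pi\sqrt{\sigma_1/\lambda}$ nodes. A size limit of this kind was observed numerically, for delayed coupling, in Ref.~\cite{GJU14}.

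\section{Conclusions}

Whether variable-delay coupling can quench a network independently of its topology is decided by the two matrices $J$ and $H$. The matrix $J-H$ must be stable, and no mode may admit a constant solution. Under these conditions a skewed periodic modulation succeeds, with decay constants independent of the size and structure of the network. If the coupling matrix can be chosen, the odd-number property is the only restriction on a nondegenerate steady state in undirected networks. For Stuart-Landau oscillators the admissible parameters are given by Eqs.~(\ref{slu}) and (\ref{sld}), and the delay needed at low frequency by Eq.~(\ref{law}).

These results concern linear stability and say nothing about the basin of attraction. The conditions with self-feedback are only sufficient. On one given network a delay may succeed although the topology-independent criterion fails. Finally, Theorem~\ref{cost} refers to the distributed-delay limit, and we do not know whether a slow modulation can work with a shorter delay.

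\appendix

\section{Proof of Lemma \ref{kernel}}

For real $s>0$, write the integral defining $\chi_\alpha$ as $\int_0^\infty-\int_1^\infty$, and substitute $x=1+v/s$ in the second part. This gives
\begin{align}
s^\alpha\chi_\alpha(s)&=\Gamma(\alpha+2)\left[1-\alpha\,\frac{1-Q(s)}{s}\right],\label{exact}\\
Q(s)&=\frac{e^{-s}}{\Gamma(\alpha+1)}\int_0^\infty(s+v)^{\alpha-1}\,v\,e^{-v}\,dv .
\end{align}
By analytic continuation and continuity, the identity holds for $\re s\ge0$, $s\ne0$, with principal powers. There $|s+v|\ge v$, so $|Q(s)|\le1$.

The bound $|\chi_\alpha|\le1$ is clear, and it implies the other bound for $|s|\le1$. For $|s|\ge1$, Eq.~(\ref{exact}) and $\Gamma(\alpha+1)\le1$ give
\[
|s^\alpha\chi_\alpha(s)|\le(1+\alpha)(1+2\alpha)\le e^{3\alpha}.
\]

Now let $s=iy$ with $y>0$. The imaginary part of Eq.~(\ref{exact}) is
\[
y^\alpha\,\im\bigl[e^{i\alpha\pi/2}\chi_\alpha(iy)\bigr]=\frac{\alpha\Gamma(\alpha+2)}{y}\,\re[1-Q(iy)]\ge0 .
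\]
Also $\im\chi_\alpha(iy)=-\int_0^1\rho_\alpha(x)\sin(xy)\,dx\le0$. Indeed, $\rho_\alpha$ extended by zero is nonincreasing, so each positive half-wave of the sine outweighs the next negative one. The two inequalities place $\chi_\alpha(iy)$ in the sector $-\alpha\pi/2\le\arg z\le0$. By conjugation, $\chi_\alpha$ maps the whole imaginary axis into the sector $|\arg z|\le\alpha\pi/2$. Equivalently, the two functions $\re[e^{\pm i(1-\alpha)\pi/2}\chi_\alpha(s)]$ are nonnegative on that axis. They are bounded and harmonic in the right half-plane and continuous up to its boundary, so they are nonnegative throughout. \hfill$\square$

\section{Proof of Lemma \ref{avg}}

Let $c$ bound $\|M\|+\|B\|$ on $\mathcal K$, and write $\|\mathbf y_t\|=\sup_{[t-h,t]}|\mathbf y|$. We compare Eq.~(\ref{fast}) with
\begin{equation}
\dot{\bar{\mathbf y}}=M\bar{\mathbf y}+B\int\bar{\mathbf y}(t-\theta)\,\rho(d\theta).
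\label{aver}
\end{equation}
Solutions of either equation satisfy $|\dot{\mathbf y}|\le c\|\mathbf y_t\|$, so $\|\mathbf y_t\|$ grows at most at the exponential rate $c$.

An autonomous linear retarded equation with no characteristic root in $\re\Lambda\ge0$ is exponentially stable \cite{HAL93}. So for each pair in $\mathcal K$ there is a time at which the evolution operator of Eq.~(\ref{aver}), acting on continuous histories, has norm less than $1/2$. By Gronwall's inequality this operator depends continuously on $(M,B)$ in norm, so the same time works for nearby pairs. A finite cover of $\mathcal K$ and the semigroup property then give one time $L\ge h$ at which the norm is at most $e^{-ch}/4$ for all pairs.

Let $\mathbf y$ solve Eq.~(\ref{fast}) with $\|\mathbf y_{t_0}\|\le1$, and put $t_1=t_0+h$. On $[t_0,t_1+L]$ the solution is bounded by $E=e^{c(h+L)}$ and has Lipschitz constant $cE$. Define
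\[
\Delta(t)=\mathbf y\bigl(t-\phi(t/P)\bigr)-\int\mathbf y(t-\theta)\,\rho(d\theta).
\]
For any interval $[a,a+P]\subset[t_1,t_1+L]$, the definition of $\rho$ gives
\[
\int_a^{a+P}\mathbf y\bigl(a-\phi(t/P)\bigr)dt=P\int\mathbf y(a-\theta)\,\rho(d\theta).
\]
With the Lipschitz bound this yields $|\int_a^{a+P}\Delta\,dt|\le2cEP^2$. Summing over full periods, and bounding the remainder by $2EP$, we obtain
\[
\Bigl|\int_{t_1}^t\Delta\,dt'\Bigr|\le2E(cL+1)P,\qquad t_1\le t\le t_1+L .
\]

Let $\bar{\mathbf y}$ solve Eq.~(\ref{aver}) from the continuous history $\mathbf y_{t_1}$, whose norm is at most $e^{ch}$. Then $\|\bar{\mathbf y}_{t_1+L}\|\le1/4$. The difference $\mathbf y-\bar{\mathbf y}$ solves Eq.~(\ref{aver}) with zero history and forcing $B\Delta$. Gronwall's inequality bounds it by $2cE(cL+1)e^{cL}P$ on $[t_1,t_1+L]$. Choose $P_0$ so that this is at most $1/4$ for $P\le P_0$. Then $\|\mathbf y_{t_0+h+L}\|\le1/2$. Since $t_0$ was arbitrary, the lemma follows by iteration, with $C=2E$ and $\eta=(\ln2)/(h+L)$. \hfill$\square$

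\section{Lower bounds in Theorem \ref{cost}}

Choose the time unit so that $m=1$. Then $K>1$ is fixed, and we may assume $0<\omega<1$. Let $\rho$ be admissible with finite mean $\tau_0$. For $\re s>0$ define
\[
u(s)=\frac{K\hat\rho(s)}{1+s-i\omega},\qquad w(s)=\frac{K\hat\rho(s)}{1+s}.
\]
Admissibility implies that $u$ takes no value in $[1,\infty)$. Hence $\psi=\arg(u-1)\in(0,2\pi)$ is a positive harmonic function. The ratio $w/u=1-i\omega/(1+s)$ has argument at most $\vartheta=\arcsin\omega$ in absolute value. On the positive real axis $w$ decreases from $K$ to $0$ with $w'<0$, and Jensen's inequality gives
\begin{equation}
w(s)\ge Ke^{-(1+\tau_0)s}.
\label{jensen}
\end{equation}

We first bound the rate at which $w$ can decrease. Let $s_0>0$ satisfy $w(s_0)=1+\ell$ with $\ell>3K\omega$, and put $\xi=\omega/(1+s_0)$. Then
\[
u(s_0)-1=\frac{\ell-\xi^2+i(1+\ell)\xi}{1+\xi^2}.
\]
Since $\xi^2\le\ell/2$ and $1+\ell\le K$, this number lies in the first quadrant and $\psi(s_0)\le2K\omega/\ell$.

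Parametrize the half-plane by $s=s_0(1+z)/(1-z)$ with $|z|<1$. On the disk $|z|<b=1-3K\omega/\ell$, Harnack's inequality gives
\[
\psi\le\frac{2\psi(s_0)}{1-|z|}<\frac43<\frac\pi2 .
\]
There $u-1$ lies in the open first quadrant, so $0<\arg u<\pi/2$ and $-\vartheta<\arg w<\pi/2+\vartheta$. The disk is symmetric under conjugation, and $w(\bar s)=\overline{w(s)}$. It follows that $|\arg w|<\vartheta$ on the disk. Therefore
\[
\tanh\left[\frac{\pi}{4\vartheta}\ln\frac{w}{w(s_0)}\right]
\]
maps $|z|<b$ into the unit disk and vanishes at $z=0$. Since $ds/dz=2s_0$ at that point, the Schwarz lemma yields
\begin{equation}
-\frac{s\,w'(s)}{w(s)}\le\frac{2\vartheta}{\pi}\left(1-\frac{3K\omega}{w(s)-1}\right)^{-1}
\label{slope}
\end{equation}
for every real $s>0$ with $w(s)>1+3K\omega$.

To prove (i), let $w_1=1+3K\omega$ and $w_2=Ke^{-\omega}$, so that $w_1<w_2$ for small $\omega$. Define $s_1>s_2>0$ by $w(s_i)=w_i$. Integrating Eq.~(\ref{slope}) gives
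\begin{align*}
\ln\frac{s_1}{s_2}&\ge\frac{\pi}{2\vartheta}\int_{w_1}^{w_2}\left(1-\frac{3K\omega}{w-1}\right)\frac{dw}{w}\\
&\ge\frac{\pi}{2\vartheta}\left(\ln\frac{w_2}{w_1}-3K\omega\ln\frac1{3\omega}\right)\\
&=\frac{\pi\ln K}{2\omega}-O\!\left(\ln\frac1\omega\right),
\end{align*}
where the error depends only on $K$. From $1<w_1\le K/(1+s_1)$ we have $s_1<K$, and Eq.~(\ref{jensen}) gives $(1+\tau_0)s_2\ge\omega$. Hence $1+\tau_0\ge(\omega/K)(s_1/s_2)$, which is the lower bound in Eq.~(\ref{law}). The maximal delay is at least $\tau_0$, so it obeys the same bound.

To prove (ii), let $\rho$ be supported in $[0,c\tau_0]$. Put $\varepsilon=\frac12\ln K$ and $s=\varepsilon/(1+\tau_0)$. Equation (\ref{jensen}) gives $w(s)\ge\sqrt K$. Since $\hat\rho(s)\le1$,
\[
-\frac{s\,w'(s)}{w(s)}\ge s\int\theta e^{-s\theta}\rho(d\theta)+\frac{s}{1+s}\ge\varepsilon e^{-c\varepsilon}.
\]
This bound is positive and independent of $\omega$ and $\rho$. For $w(s)\ge\sqrt K$, however, the right side of Eq.~(\ref{slope}) tends to zero with $\omega$, uniformly in $\rho$. This is a contradiction for small $\omega$. \hfill$\square$

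\end{document}
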